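\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[Geometric decompositions and Kodaira dimension]{Geometric decompositions, Gromov norm and Kodaira dimension in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a Kodaira dimension to every closed oriented manifold. It is monotone under non-zero degree maps, invariant under finite coverings and additive under products. For a manifold of any dimension which decomposes into geometric pieces, we show that it equals the largest Kodaira dimension of a piece. The Gromov norm of such a manifold is non-zero if and only if some piece is locally symmetric of non-compact type. This extends two theorems of W.~Zhang, in dimensions three and four, to all dimensions.
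\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The holomorphic Kodaira dimension $\kappa^h$ is monotone under surjective holomorphic maps between manifolds of equal dimension, invariant under finite unramified coverings, and additive under products. Zhang \cite{Z} found a topological counterpart in dimension three. He sorted Thurston's geometries into categories $-\infty$, $0$ and $1$, and let $\kappa^t(M)$ be the largest category met in a geometric decomposition of $M$. His Theorem 1.1 says that $\kappa^t$ is monotone under non-zero degree maps. His Theorem 1.2, obtained earlier by Su\'arez-Serrato \cite{SS}, says that the closed geometric $4$-manifolds of non-zero Gromov norm are the locally symmetric ones of non-compact type.

Monotonicity has since been extended one dimension at a time, using the lists of geometries. Neofytidis \cite{N} proved it for closed geometric $4$-manifolds, and Neofytidis and Zhang \cite{NZ} proved both theorems for closed geometric $5$-manifolds. In \cite[\S2.3]{NZ} they suggest that decomposition results in dimensions four and five should lead to a monotone homotopy invariant on a much wider class. We construct one on all closed oriented manifolds.

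\begin{theorem}\label{A}
There is a homotopy invariant $\kappa(M)\in\{-\infty,0,\frac12,1,\dots,\frac n2\}$ of closed oriented $n$-manifolds with the following properties.
\begin{enumerate}
\item If $f:M\to N$ has non-zero degree, then $\kappa(M)\ge\kappa(N)$. Equality holds if $f$ is a finite covering.
\item $\kappa(M\#N)=\max\{\kappa(M),\kappa(N)\}$ for $n\ge3$.
\item $\kappa(M\times N)=\kappa(M)+\kappa(N)$.
\item If the Gromov norm $\|M\|$ is non-zero, then $\kappa(M)=\frac n2$.
\end{enumerate}
\end{theorem}

These properties follow quickly from the definition. The main work is to compute $\kappa$. Every geometry $X$ fibers over a symmetric space $Y$ of non-compact type, possibly a point. Put
\[
\kappa^g(X)=\begin{cases}\frac12\dim Y&\text{if $X$ is contractible},\\ -\infty&\text{otherwise}.\end{cases}
\]
In dimensions up to five these are the values listed in \cite{NZ}. We call a manifold \emph{piecewise geometric} if it is a connected sum of manifolds glued from finite volume geometric pieces along horospherical cusp sections (Definition \ref{piece}). Examples are all closed oriented $3$-manifolds and all closed oriented locally homogeneous Riemannian manifolds.

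\begin{theorem}\label{B}
Let $M$ be piecewise geometric of dimension $n\ge3$, with pieces modeled on $X_1,\dots,X_k$. Then
\[
\kappa(M)=\max_i\kappa^g(X_i).
\]
In particular, this maximum is independent of the decomposition and is monotone under non-zero degree maps.
\end{theorem}

For $n=3$ we get $\kappa^t=\lfloor\kappa\rfloor$. So Theorem \ref{B} contains the monotonicity theorems of \cite{Z} and \cite{NZ}. Its proof uses no classification of geometries.

\begin{theorem}\label{C}
For a piecewise geometric manifold $M$ of dimension $n\ge3$, the following are equivalent:
\begin{enumerate}
\item $\|M\|>0$;
\item $\kappa(M)=\frac n2$;
\item some piece is locally symmetric of non-compact type, that is, has $X=Y$.
\end{enumerate}
\end{theorem}

For a single closed piece, the equivalence of (1) and (3) is due to Lafont--Schmidt \cite{LS}, Bucher \cite{Bu} and How \cite{How}. Geometric decompositions in dimension four were studied in \cite{SS}. Positivity of the relative Gromov norm is known for most locally symmetric pieces \cite{BKK,KK}. The new difficulty is that cusp groups need not be amenable, so Gromov's additivity theorem does not apply to the gluing.

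The restriction on the cusps cannot be removed from either theorem (Remark \ref{sharp}). The implication $(2)\Rightarrow(1)$ fails for arbitrary manifolds in each dimension $n\ge4$ (Proposition \ref{counter}). In the last section we show that $\kappa=\kappa^h$ for non-positively curved K\"ahler manifolds.

Our definition is inspired by Gromov's amenable covers \cite{Gr} and their treatment through classifying spaces by L\"oh and Sauer \cite{LoS2}. It is a homological relative of the amenable category, as Toomer's invariant \cite{To} is of the Lusternik--Schnirelmann category. Monotonicity of the amenable category is known for $3$-manifolds \cite{CLM} and for connected sums of geometric $4$-manifolds \cite{CCN}.

Throughout, $M$ and $N$ are closed, connected and oriented. Ordinary (co)homology has rational coefficients and bounded cohomology has real coefficients.

\section{Kodaira dimension of $n$-manifolds}

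\subsection{Polycyclic stabilizers and the definition}
The Iitaka fibration of a variety has base of dimension $\kappa^h$ and fibers of Kodaira dimension zero. We imitate it for the fundamental class, with virtually polycyclic groups in the role of the fibers.

We abbreviate ``virtually polycyclic'' to VP. Such groups are closed under subgroups, quotients and extensions. If $Q$ is VP of Hirsch length $h(Q)$, then $H_q(Q)=0$ for $q>h(Q)$.

Call a $\Gamma$-CW complex $T$ \emph{admissible} if all its cell stabilizers are VP. Write $H_*^\Gamma(T)=H_*(E\Gamma\times_\Gamma T)$. We say that $T$ \emph{carries} $\alpha\in H_n(\Gamma)$ if $\alpha$ is in the image of $H_n^\Gamma(T)\to H_n(\Gamma)$.

\begin{definition}
Let $d(\alpha)$ be the least dimension of an admissible complex carrying $\alpha$, with $d(0)=-\infty$. Let $\alpha_M\in H_n(\pi_1M)$ be the image of the fundamental class. The Kodaira dimension of $M$ is
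\[
\kappa(M)=\tfrac12\,d(\alpha_M).
\]
\end{definition}

The $n$-skeleton of $E\Gamma$ shows that $d(\alpha)\le n$. Note also that $T$ carries $\alpha_M$ whenever there is an equivariant map $\widetilde M\to T$.

Let $\mathcal A$ be the disjoint union of the sets $\Gamma/Q$ over all VP subgroups $Q$. Let $\mathcal E$ be the complex with one $k$-simplex for each tuple in $\mathcal A^{k+1}$. It is admissible, and every VP subgroup has contractible fixed set in it. Hence every admissible complex maps equivariantly and cellularly to $\mathcal E$. For $\alpha\ne0$, it follows that $d(\alpha)$ is the least $k$ for which the skeleton $\mathcal E^{(k)}$ carries $\alpha$.

\subsection{Non-zero degree maps}

\begin{proof}[Proof of Theorem \ref{A} (1) and (2)]
Let $\phi:\Gamma\to\Gamma'$ be any homomorphism and let $T$ be an admissible complex carrying $\alpha$. The complex $\Gamma'\times_\Gamma T$ has the same dimension and carries $\phi_*\alpha$. Its stabilizers are conjugates of images of stabilizers of $T$, so it is admissible. Thus $d(\phi_*\alpha)\le d(\alpha)$. Since $f_*\alpha_M=\deg(f)\,\alpha_N$, we get monotonicity and homotopy invariance.

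If $f$ is a finite covering, the transfer sends $\alpha_N$ to $\pm\alpha_M$. By naturality of the transfer, a complex carrying $\alpha_N$ carries $\alpha_M$ when the action is restricted to $\pi_1M$. This gives equality.

The sum $M\#N$ maps with degree one to each summand. For $n\ge3$, the class $\alpha_{M\#N}$ is the sum of the images of $\alpha_M$ and $\alpha_N$ in $H_n(\pi_1M*\pi_1N)$. It is therefore carried by the disjoint union of the two induced complexes. This proves (2).
\end{proof}

\subsection{Additivity}
Theorem \ref{A} (3) is a case of the following.

\begin{prop}\label{product}
For $\alpha\in H_m(\Gamma)$ and $\alpha'\in H_n(\Gamma')$ we have $d(\alpha\times\alpha')=d(\alpha)+d(\alpha')$.
\end{prop}

\begin{proof}
We may assume that both classes are non-zero. Put $p=d(\alpha)$ and $q=d(\alpha')$. Products of complexes give $d(\alpha\times\alpha')\le p+q$.

Since $\mathcal E^{(p-1)}$ does not carry $\alpha$, the image of $\alpha$ in $H_m^\Gamma(\mathcal E,\mathcal E^{(p-1)})$ is non-zero. The same holds for $\alpha'$. By the K\"unneth formula, $\alpha\times\alpha'$ is non-zero in the equivariant homology of $\mathcal E\times\mathcal E'$ relative to
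\[
(\mathcal E^{(p-1)}\times\mathcal E')\cup(\mathcal E\times\mathcal E'^{(q-1)}).
\]
This subcomplex contains the $(p+q-1)$-skeleton. Every VP subgroup of $\Gamma\times\Gamma'$ has contractible fixed set in $\mathcal E\times\mathcal E'$. So an admissible complex of dimension less than $p+q$ maps to that skeleton, and cannot carry $\alpha\times\alpha'$.
\end{proof}

\section{Kodaira dimension and geometric structures}

\subsection{Geometries and decompositions}
A \emph{geometry} is a simply connected manifold $X$ with a transitive action of a Lie group $G$ having compact stabilizers. We do not ask for maximality. Divide the Lie algebra of $G$ by its radical and then by the compact simple factors. Let $Y$ be the symmetric space of the quotient, with the Killing metric. The adjoint action gives a homomorphism $G\to\Isom(Y)$ with open image.

A compact group fixes a point of $Y$, so there is an equivariant map $\pi:X\to Y$. We fix one. It is a trivial fiber bundle, whose fibers are contractible when $X$ is.

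\begin{lemma}\label{structure}
Let $\Gamma$ be a lattice in $G$, and let $\Lambda$ and $R$ be the image and kernel of $\Gamma\to\Isom(Y)$. Then $\Lambda$ is a lattice and $R$ is the largest normal VP subgroup of $\Gamma$. If $X$ is contractible, then $h(R)=\dim X-\dim Y$.
\end{lemma}

\begin{proof}
The group $G$ has finitely many components. Let $A$ be the kernel of $G\to\Isom(Y)$. Its identity component $A^\circ$ is the product of the radical and the compact Levi factors. By the theorem of Auslander and Wang (see \cite{Ge}), $\Gamma\cap A^\circ$ is cocompact in $A^\circ$, and $\Gamma\cap G^\circ$ projects to a lattice in $G^\circ/A^\circ$. This semisimple group has no compact factors, so the lattice meets its center in a subgroup of finite index and projects to a lattice in the adjoint group \cite[5.17]{Ra}. Thus $\Lambda$ is a lattice and $R$ is cocompact in $A$.

Discrete subgroups of the connected amenable group $A^\circ$ are VP \cite{Mi}, and $A/A^\circ$ is finitely generated and virtually abelian. So $R$ is VP. By Borel's density theorem, $\Lambda$ has no non-trivial normal VP subgroup. Finally, $R$ acts properly and cocompactly on a fiber of $\pi$. If that fiber is contractible, its dimension is $h(R)$.
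\end{proof}

\begin{definition}\label{piece}
Let $\Gamma_W$ be a lattice in $G$ acting freely on $X$, with image $\Lambda$ in $\Isom(Y)$. Let $\mathcal B$ be an invariant, possibly empty, family of open horoballs in $Y$ with disjoint closures, such that $\Lambda$ acts cocompactly on $Y_0=Y\setminus\bigcup\mathcal B$. The compact manifold $W=\Gamma_W\backslash\pi^{-1}(Y_0)$ is a geometric piece modeled on $X$.

A geometric decomposition of $N$ presents $N$ as a finite disjoint union of geometric pieces, with the boundary identified by a fixed point free involution. A connected sum of one or more such manifolds is piecewise geometric.
\end{definition}

The involution allows one-sided hypersurfaces, such as the Klein bottles needed in dimension three.

\begin{remark}\label{sharp}
A family $\mathcal B$ exists if $\Lambda$ is cocompact, if $Y$ has rank one, and more generally if $\Lambda$ has $\mathbb Q$-rank one \cite{Le}. Arbitrary finite volume pieces cannot be allowed. Let $W$ be the product of two one-holed tori, whose interior has geometry $\mathbb H^2\times\mathbb H^2$. The boundary is connected and its fundamental group surjects onto $\pi_1W=F_2\times F_2$. So the double of $W$ has fundamental group $F_2\times F_2$. As $H_4(F_2\times F_2)=0$, it has $\kappa=-\infty$ and zero Gromov norm.
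\end{remark}

We make two reductions for Theorems \ref{B} and \ref{C}. First, by Theorem \ref{A} (2) and the inequality $\|M\#N\|\ge\|N\|$, it will suffice to treat one manifold $N$ with a geometric decomposition. Second, take two copies of the union of the pieces and glue the first to the second by the involution. The result is a double cover of $N$, and each of its components contains a copy of every piece. Finite coverings preserve $\kappa$ and the vanishing of the Gromov norm. So we assume that the pieces are embedded in $N$.

A boundary component $S$ of a piece has universal cover $\pi^{-1}(\partial B)\simeq X$ for some $B\in\mathcal B$, and $\pi_1S$ is the stabilizer of $B$ in $\Gamma_W$. Hence $\Gamma=\pi_1N$ splits as a graph of groups with vertex groups $\Gamma_W$ and edge groups $\pi_1S$. Moreover, either all the geometries of $N$ are contractible, in which case $N$ is aspherical, or none is.

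\subsection{The upper bound}

\begin{prop}\label{upper}
We have $\kappa(N)\le\max_i\kappa^g(X_i)$.
\end{prop}

\begin{proof}
Suppose first that the geometries are not contractible. For a given piece, let $K\subset G$ be a maximal compact subgroup. Lemma \ref{structure}, applied to the contractible geometry $G/K$, gives $h(R)+\dim Y=\dim G/K<n$. The groups $\Gamma_W$ and $\pi_1S$ act on the contractible spaces $Y$ and $\partial B$, with stabilizers containing $R$ with finite index. So $H_n(\Gamma_W)=0$ and $H_{n-1}(\pi_1S)=0$. The Mayer--Vietoris sequence gives $H_n(\Gamma)=0$, and $\kappa(N)=-\infty$.

Now let the geometries be contractible, and let $s$ be the largest of the dimensions $\dim Y$. We build an admissible complex $T$ of dimension $s$ which receives an equivariant map from $\widetilde N$.

Let $S$ be a hypersurface of the decomposition, and let $B$, $B'$ be the corresponding horoballs on its two sides. The horosphere $\partial B$, with the stabilizer of $B$ in $\Isom(Y)$, is itself a geometry, and the image of $\pi_1S$ is a cocompact lattice for it. Lemma \ref{structure} gives a symmetric space $Y_S$ of dimension less than $s$ on which $\pi_1S$ acts through a lattice. The kernel is the largest normal VP subgroup of $\pi_1S$. In particular it contains the groups $R$ and $R'$ of both adjacent pieces.

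Triangulate all the spaces $Y_0$ and $Y_S$ equivariantly. The stabilizer of a point of $\partial B$ or $\partial B'$ acts on $Y_S$ through a finite group, so its fixed set is non-empty and convex. Hence there are $\pi_1S$-equivariant cellular maps
\[
\partial B\longrightarrow Y_S\longleftarrow\partial B'.
\]
Take a copy of $Y_0$ for each lift of a piece and a copy of $Y_S$ for each lift of a hypersurface. Join them by the mapping cylinders of these maps. The result $T$ is admissible and has dimension $s$.

To map $\widetilde N$ to $T$, thicken each lift $\widetilde S$ to $\widetilde S\times[-2,2]$. Use $\pi$ on the lifts of the pieces, and send $\widetilde S\times[-2,-1]$ and $\widetilde S\times[1,2]$ to the two mapping cylinders. On $\widetilde S\times[-1,1]$ use the geodesic homotopy between the two resulting maps $\widetilde S\to Y_S$.
\end{proof}

\subsection{The lower bound}
The idea is to push a cycle off a generic point of $N$. Cells with small stabilizers contribute too few dimensions, and cells with large stabilizers can be moved into thin subsets.

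\begin{lemma}\label{carrier}
Let $N^n$ be aspherical with fundamental group $\Gamma$, and let $m\ge0$. Call a VP subgroup $Q\subset\Gamma$ big if $h(Q)>m$. Suppose that each big $Q$ is assigned a non-empty acyclic set $C(Q)\subset\widetilde N$, such that
\begin{enumerate}
\item $C(gQg^{-1})=gC(Q)$ for all $g\in\Gamma$;
\item $C(Q')\subset C(Q)$ whenever $Q\subset Q'$;
\item the sets $C(Q)$ do not cover $\widetilde N$.
\end{enumerate}
Then $2\kappa(N)\ge n-m$.
\end{lemma}

\begin{proof}
Suppose that an admissible complex $T$ with $\dim T<n-m$ carries $\alpha_N$. The cells with big stabilizer form a subcomplex $T'$. An orbit of $p$-cells outside $T'$, with stabilizer $Q$, contributes $H_{n-p}(Q)$ to $H_n^\Gamma(T,T')$. This group is zero, since $n-p>m\ge h(Q)$. Therefore $T'$ carries $\alpha_N$.

The cellular chain complex of $E\Gamma\times T'$ is free over $\mathbb Q\Gamma$. Stabilizers grow on passing to faces, so (1) and (2) say that $e\times\sigma\mapsto C(\Gamma_\sigma)$ is an equivariant acyclic carrier. Hence there is an equivariant augmentation preserving chain map to the singular chains of $\widetilde N$ which sends $e\times\sigma$ into $C(\Gamma_\sigma)$. Since $\widetilde N$ is acyclic, all equivariant augmentation preserving chain maps are equivariantly homotopic. So ours induces the natural map $H_n^\Gamma(T')\to H_n(\Gamma)=H_n(N)$. By (3), it factors through $H_n(N\setminus\{x\})=0$ for some point $x$. This is a contradiction.
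\end{proof}

Fix a piece $W$ with contractible geometry, and its data $Y,\Lambda,R,\mathcal B$. Write $\xi_B$ for the center of $B\in\mathcal B$. Two centers $\xi_B,\xi_{B'}$ lie at infinity of a common maximal flat. If $B\ne B'$, the horoballs cut this flat in disjoint half-spaces. So the centers are \emph{antipodal}, meaning that a geodesic joins them. The union $Y(B,B')$ of all such geodesics is a complete totally geodesic submanifold of the form $Y'\times\mathbb R$. It is proper, because $Y$ has no Euclidean factor.

An isometry $g$ is \emph{parabolic} if the set $\Min(g)$, where its displacement is minimal, is empty. Non-zero powers of a parabolic are parabolic. We use two facts from \cite[II.7]{BH}.
\begin{itemize}
\item A discrete VP group of isometries without parabolics is virtually abelian.
\item If such a group $K$ is free abelian, then $\Min(K)=\bigcap_{g\in K}\Min(g)$ is non-empty and convex, and splits off a factor $\mathbb R^{h(K)}$. A finitely generated group normalizing $K$ virtually centralizes it.
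\end{itemize}

\begin{lemma}\label{parabolic}
A VP subgroup $Q\subset\Lambda$ containing a parabolic preserves exactly one horoball of $\mathcal B$.
\end{lemma}

\begin{proof}
First let $g\in\Lambda$ be parabolic, and let $(y_k)$ be any minimizing sequence for its displacement. Suppose a subsequence stays at bounded distance from $Y_0$. Then we may assume that $y_k=\lambda_kz_k$ with $\lambda_k\in\Lambda$ and $z_k\to z$. By discreteness $\lambda_k^{-1}g\lambda_k$ is constant along a subsequence, and its displacement is minimal at $z$. This is impossible. So $d(y_k,Y_0)\to\infty$. For large $k$ the points $y_k$ and $gy_k$ lie in the same horoball, which $g$ therefore preserves.

If $g$ preserved two horoballs $B$ and $B'$, it would preserve the closed convex set $\partial B\cap Y(B,B')\subset Y_0$. Projecting $(y_k)$ to this set would give a minimizing sequence in $Y_0$. So the horoball is unique.

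Now let $Q_0$ be a torsion-free polycyclic normal subgroup of finite index in $Q$. Its Fitting subgroup $F$ is nilpotent, is normal in $Q$, and contains its own centralizer in $Q_0$. If $F$ had no parabolics, it would be virtually abelian, hence abelian, and would be virtually centralized by $Q_0$. Then $F$ would have finite index in $Q$ and would contain a power of a parabolic. So $F$ contains a parabolic $g$. The subgroup $\langle g\rangle$ is subnormal in $Q$. Going up a subnormal series, each term preserves the unique horoball preserved by the previous one.
\end{proof}

For a VP subgroup $Q\subset\Lambda$ without parabolics, put
\[
\mathcal M(Q)=\bigcup\{\Min(K): K\subset Q\text{ free abelian of finite index}\}.
\]
By analyticity each $\Min(K)$ is a complete totally geodesic submanifold. The union is directed, so it equals a member of largest dimension. It has the following properties.
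\begin{enumerate}
\item[(a)] If $Q\subset Q'$, then $\mathcal M(Q')\subset\mathcal M(Q)$. If $Q$ is infinite, then $\mathcal M(Q)\ne Y$.
\item[(b)] If $Q$ virtually preserves $B$, then every ray from a point of $\mathcal M(Q)$ to $\xi_B$ stays in $\mathcal M(Q)$.
\item[(c)] If $Q$ virtually preserves $B$ and $B'\neq B$, then $\mathcal M(Q)\cap Y(B,B')$ contains a geodesic from $\xi_B$ to $\xi_{B'}$.
\end{enumerate}
For (a), intersect a subgroup $K'\subset Q'$ with $Q$, and recall that $Y$ has no Euclidean factor. For (b), the displacement of an isometry fixing $\xi_B$ is convex and bounded along the ray, so it does not increase. For (c), choose $K$ preserving both horoballs, project a point of $\Min(K)$ to the invariant convex set $Y(B,B')$, and apply (b).

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{upper}, it remains to show that $2\kappa(N)\ge\dim Y$ for our piece $W$. We apply Lemma \ref{carrier} with $m=h(R)=n-\dim Y$.

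\smallskip\noindent\textbf{1. A tree.}
Adding an open collar to $W$, we regard the complete manifold $\Gamma_W\backslash X$ as an open subset of $N$. Thus $X\subset\widetilde N$. Put $X_0=\pi^{-1}(Y_0)$. The translates of $\partial X_0$ cut $\widetilde N$ in the pattern of a tree $\mathcal T$ with two kinds of vertices. An \emph{inner} vertex $v$ corresponds to a translate $X^v$ of $X$, with its own data $\pi_v,Y^v,\Lambda^v,\mathcal B^v$. An \emph{outer} vertex $u$ corresponds to a component $O^u$ of $\widetilde N\setminus\Gamma X_0$.

The edges at $v$ correspond to the horoballs $B\in\mathcal B^v$. If $B$ joins $v$ to $u$, then $X^v\cap O^u=\pi_v^{-1}(B)$. These intersections and $\widetilde N$ are contractible, so each $O^u$ is acyclic by Mayer--Vietoris.

\smallskip\noindent\textbf{2. The sets $C(Q)$.}
Let $Q\subset\Gamma$ be big. For inner $v$, let $Q_v$ be the image in $\Lambda^v$ of the stabilizer of $v$ in $Q$. A VP group acting on a tree without inversions either fixes a vertex, or contains a translation and preserves a unique line \cite{DS}. In each case we define a subtree $\tau(Q)$ and, for its inner vertices, submanifolds $Z_v(Q)\subset Y^v$.

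Suppose $Q$ fixes a vertex. The vertices and edges with finite $Q$-orbit form a subtree. Let $v$ be an inner vertex of it such that $Q_v$ contains a parabolic. By Lemma \ref{parabolic}, applied to the finite index subgroups of $Q_v$, exactly one edge at $v$ belongs to this subtree. Delete all such leaves $v$. Their neighbors are outer vertices, so a non-empty tree $\tau(Q)$ remains. Put $Z_v(Q)=\mathcal M(Q_v)$.

Otherwise let $\tau(Q)$ be the invariant line. At an inner vertex $v$ it has two edges $B,B'$, both virtually preserved by $Q_v$. By Lemma \ref{parabolic}, $Q_v$ has no parabolics. Put $Z_v(Q)=\mathcal M(Q_v)\cap Y^v(B,B')$.

In both cases set
\[
C(Q)=\bigcup_{v\in\tau(Q)\text{ inner}}\pi_v^{-1}(Z_v(Q))\ \cup\bigcup_{u\in\tau(Q)\text{ outer}}O^u.
\]
No choices were made, so condition (1) of Lemma \ref{carrier} holds.

\smallskip\noindent\textbf{3. Acyclicity.}
For inner $v\in\tau(Q)$, the set $C(Q)\cap X^v$ is the preimage of $Z_v(Q)\cup\bigcup B$, where $B$ runs over the edges of $\tau(Q)$ at $v$. By (b) and (c), the convex set $Z_v(Q)$ contains a ray to each of these $\xi_B$. So the projection to $Z_v(Q)$ does not increase the Busemann function of $B$. Since $B$ is convex, moving points along geodesics to their projections retracts $Z_v(Q)\cup\bigcup B$ within itself onto $Z_v(Q)$. Thus $C(Q)\cap X^v$ is contractible.

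These sets and the $O^u$, $u\in\tau(Q)$, form an open cover of $C(Q)$. All its members and non-empty intersections are acyclic, and its nerve is the tree $\tau(Q)$. So $C(Q)$ is acyclic.

\smallskip\noindent\textbf{4. Inclusions.}
Let $Q\subset Q'$. If both groups fix vertices, then $\tau(Q')\subset\tau(Q)$ by construction. If neither does, their lines coincide. If only $Q$ does, it fixes a point of the line $\tau(Q')$ and has finite orbits on it. The groups $Q_v\subset Q'_v$ along this line have no parabolics, so again $\tau(Q')\subset\tau(Q)$. In all three cases (a) gives $Z_v(Q')\subset Z_v(Q)$. This proves condition (2).

\smallskip\noindent\textbf{5. A point is missed.}
Each $Z_v(Q)$ is a proper submanifold of $Y^v$. This is clear if it lies in some $Y^v(B,B')$. If $Q$ fixes a vertex, the stabilizer of $v$ has finite index in $Q$. Then $h(Q_v)\ge h(Q)-h(R)>0$, and (a) applies. Hence $C(Q)\cap X_0$ has measure zero. There are only countably many VP subgroups, since they are finitely generated. So condition (3) holds.
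\end{proof}

\section{Gromov norm and the top Kodaira dimension}

By Gromov's duality and mapping theorems \cite{Gr}, $\|M\|>0$ if and only if some class in $H^n_b(\pi_1M)$ is non-zero on $\alpha_M$. We also use the following fact \cite[Chapter 4]{Fr}.

\begin{itemize}
\item[$(*)$] If a discrete group $\Delta$ acts on a non-empty set $\Omega$ with amenable stabilizers, then the bounded invariant functions on $\Omega^{\bullet+1}$ compute $H_b^\bullet(\Delta)$. This is natural under equivariant maps and under restriction to subgroups.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{A} (4)]
This is Gromov's vanishing theorem, in the form of \cite{LoS2}. By $(*)$ with $\Omega=\mathcal A$, a bounded class of $\Gamma=\pi_1M$ is represented by a cellular cocycle on $\Gamma\backslash\mathcal E$. If $\kappa(M)<\frac n2$, then $\mathcal E^{(n-1)}$ carries $\alpha_M$. So the image of $\alpha_M$ in $H_n(\Gamma\backslash\mathcal E)$ is zero, and all bounded classes vanish on $\alpha_M$.
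\end{proof}

\subsection{A volume cocycle which vanishes on pairs of cusps}
Let $Y$ be a symmetric space of non-compact type and dimension $n$, and put $J=\Isom(Y)^\circ$. Let $c_{\rm geo}:Y^{n+1}\to\mathbb R$ be the signed volume of the geodesic simplex, defined by iterated coning. A \emph{volume cocycle} is a continuous $J$-invariant cocycle which differs from $c_{\rm geo}$ by the coboundary of a continuous invariant cochain. Equivalently, it corresponds to the volume form under the van Est isomorphism.

Fix antipodal points $\xi,\xi'$ at infinity which lie in the same $J$-orbit $\mathcal O$. Let $L\subset J$ be the subgroup fixing both.

\begin{lemma}\label{levi}
There is a bounded volume cocycle $c$ whose class $\beta\in H^n_b(J)$ restricts to zero in $H^n_b(L)$. Here $J$ and $L$ are regarded as discrete groups.
\end{lemma}

\begin{proof}
Each irreducible factor $Y_i$ has a bounded volume cocycle $c_i$. In rank one we can use geodesic simplices \cite{Gr}. For $SL(3,\mathbb R)/SO(3)$ this is the theorem of \cite{Bu}. In all other cases we take the signed volume of barycentric simplices, which is bounded by \cite{LS}, building on work of Connell and Farb. Let $c$ be the cup product of the $c_i$.

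A geodesic from $\xi$ to $\xi'$ projects to a non-constant geodesic $\gamma$ in some factor, say $Y_1$. Let $L_1\subset\Isom(Y_1)^\circ$ be the group fixing both ends of $\gamma$. It suffices to show that the class of $c_1$ vanishes on $L_1$.

If $Y_1$ has rank one, $L_1$ is an amenable Lie group, so its continuous bounded cohomology vanishes in positive degrees. The same holds for $Y_1=SL(3,\mathbb R)/SO(3)$. Indeed, the ends of $\gamma$ lie in one orbit, so its direction is conjugate to its own negative. It thus has eigenvalues $(t,0,-t)$, and $L_1$ is abelian.

In the remaining cases, recall the construction of \cite{LS}. Let $f_x$ be the average of the Busemann functions vanishing at $x$, with respect to the Patterson--Sullivan measure at $x$. It is smooth, proper, strictly convex, and invariant under the stabilizer $K_x$. The barycentric simplex on $(x_j)$ sends a point $(a_j)$ of the spherical simplex to the minimum point of $\sum a_j^2f_{x_j}$.

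Let $Z\subsetneq Y_1$ be the union of the geodesics parallel to $\gamma$. Any $x,y\in Z$ lie in a maximal flat $F$ of $Y_1$ contained in $Z$. At a generic point of $F$, the tangent space of the $K_x$-orbit is the normal space of $F$. So $\nabla f_x$ is tangent to $F$ at generic points, and by continuity at $y$. Hence, if all $x_j$ lie in $Z$, the minimum point of $\sum a_j^2f_{x_j}$ on $Z$ is a critical point in $Y_1$. The simplex then lies in $Z$ and has zero volume. Thus $c_1$ vanishes identically on tuples from the $L_1$-invariant set $Z$.
\end{proof}

Let $U$ be the unipotent radical of the stabilizer of $\xi$. It is nilpotent and acts transitively on the antipodes of $\xi$ (see \cite[Chapter 2]{Eb}). Put $\Omega=J/U$, and let $\Omega_\eta$ be the fiber of $\Omega\to\mathcal O$ over $\eta$.

\begin{lemma}\label{pairs}
The class $\beta$ is represented by a bounded $J$-invariant cocycle $\hat c$ on $\Omega^{n+1}$ which vanishes on $(\Omega_\eta\cup\Omega_{\eta'})^{n+1}$ for every antipodal pair $\eta,\eta'\in\mathcal O$.
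\end{lemma}

\begin{proof}
By $(*)$, some bounded invariant cocycle $c_0$ on $\Omega^{n+1}$ represents $\beta$. The stabilizer $L'$ of the set $\{\xi,\xi'\}$ contains $L$ with finite index, so $\beta$ vanishes on $L'$. Apply $(*)$ to the $L'$-set $\Omega_\xi\cup\Omega_{\xi'}$. On this set $c_0=\delta b_{\xi\xi'}$, with $b_{\xi\xi'}$ bounded and $L'$-invariant. Since $J$ is transitive on antipodal pairs in $\mathcal O$, translation gives a well-defined primitive $b_{\eta\eta'}$ for each unordered pair.

The group $U$ is normal in the stabilizer of $\xi$, so it acts trivially on $\Omega_\xi$. As it is transitive on the antipodes $\eta'$ of $\xi$, the restriction of $b_{\xi\eta'}$ to tuples from $\Omega_\xi$ does not depend on $\eta'$. By invariance the same holds over every point of $\mathcal O$. So the cochains $b_{\eta\eta'}$ agree wherever two of them are defined. Extend them by zero to a bounded invariant cochain $b$, and put $\hat c=c_0-\delta b$.
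\end{proof}

\subsection{Gluing along the cusps}
We now sum over the vertices of $\mathcal T$. This device comes from \cite{BBFIPP}, where the edge groups are amenable. Lemma \ref{pairs} takes the place of amenability.

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{A} gives $(1)\Rightarrow(2)$ and Theorem \ref{B} gives $(2)\Rightarrow(3)$. Suppose $N$ has a piece $W=\Lambda\backslash Y_0$. If $W$ is closed, then $\|N\|>0$ by \cite{LS,Bu}. Otherwise $\mathcal B$ is infinite, because by Borel density no finite index subgroup of $\Lambda$ fixes a point at infinity. Any two centers are then antipodal to a third. So all centers lie in one orbit $\mathcal O$, and Lemmas \ref{levi} and \ref{pairs} apply.

As before, regard $Y$ as an open subset of $\widetilde N$. The complement $\widetilde N\setminus Y_0$ has one component $D_B\supset B$ for each $B\in\mathcal B$. The group $\Lambda_0=\Lambda\cap J$ acts freely on $\widetilde N$. Choosing values on orbit representatives, we get a $\Lambda_0$-equivariant map of sets $\rho:\widetilde N\to\Omega$ with $\rho(D_B)\subset\Omega_{\xi_B}$. Put $c'=\rho^*\hat c$ and
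\[
\Phi(x_0,\dots,x_n)=\sum_{\Lambda_0g\in\Lambda_0\backslash\Gamma}c'(gx_0,\dots,gx_n),\qquad x_j\in\widetilde N.
\]
By Lemma \ref{pairs}, a term is zero unless $g^{-1}Y_0$ contains some $x_j$, or the $x_j$ meet at least three components of its complement. The points $x_j$ mark at most $n+1$ vertices of $\mathcal T$, and the subtree they span has at most $n-1$ branch vertices. So at most $2n[\Lambda:\Lambda_0]$ terms are non-zero. Thus $\Phi$ is a bounded $\Gamma$-invariant cocycle.

It remains to evaluate $\Phi$ on $[N]$. By evaluation on the vertices of lifts, $c'$ is a singular cocycle on $\Lambda_0\backslash\widetilde N$. It vanishes on simplices missing the compact set $\Lambda_0\backslash Y_0$, so it has compact support in the open submanifold $V=\Lambda_0\backslash Y$. The sum of all lifts of a fundamental cycle of $N$ is a locally finite fundamental cycle of $\Lambda_0\backslash\widetilde N$. Therefore
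\[
\langle\Phi,[N]\rangle=\langle c',z\rangle
\]
for any locally finite fundamental cycle $z$ of $V$, with the induced orientation.

The Lipschitz simplicial volume of $V$ is finite \cite[\S1.2]{LoS}. After straightening, this allows us to take $z=\sum a_j\sigma_j$, with $\sum|a_j|<\infty$ and with uniformly Lipschitz geodesic simplices $\sigma_j$. By $(*)$, the cocycles $c'|_Y$ and $c$ differ by the coboundary of a bounded $\Lambda_0$-invariant cochain, as both represent $\beta|_{\Lambda_0}$. Also $c-c_{\rm geo}$ is the coboundary of a continuous $J$-invariant cochain, which is bounded on tuples of bounded diameter. Both coboundaries vanish on $z$ by absolute convergence. Hence
\[
\langle c',z\rangle=\langle c_{\rm geo},z\rangle=\sum_ja_j\int_{\sigma_j}d{\rm vol}={\rm vol}(V)>0.
\]
The last equality follows from the same identity for compactly supported $n$-forms, by dominated convergence. So $\|N\|>0$.
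\end{proof}

\subsection{Manifolds without a decomposition}
The converse of Theorem \ref{A} (4) does not hold in general. The construction below, doubling along a cyclic group and then taking a product, follows Heuer and L\"oh \cite{HL}.

\begin{prop}\label{counter}
For each $n\ge4$ there is an $n$-manifold $M$ with $\kappa(M)=\frac n2$ and $\|M\|=0$.
\end{prop}

\begin{proof}
Let $P\subset SL(3,\mathbb R)$ be a torsion-free cocompact lattice of norm one units in a central division algebra of degree three over $\mathbb Q$. Each non-trivial element generates a cubic field. An element of $P$ which normalizes such a field without lying in it would have central cube, hence finite order. So the maximal abelian subgroups of $P$ are malnormal. In particular its VP subgroups are abelian. Also $H_1(P)=0$ by property (T), and $H^2_b(P)=0$ by \cite{MS}.

Take $1\ne g\in P$ and $\Gamma=P*_{\langle g\rangle}P$. Let $\alpha=[z_1-z_2]\in H_2(\Gamma)$, where $z_i$ is a bar chain in the $i$-th copy of $P$ with boundary $g$. A bounded $2$-cocycle on $\Gamma$ has bounded primitives $b_1,b_2$ on the two copies. On $\langle g\rangle$ their difference is a bounded homomorphism, so it is zero. The cocycle thus takes the value $b_1(g)-b_2(g)=0$ on $\alpha$. Hence $\alpha$ has zero Gromov norm.

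We claim that $d(\alpha)=2$. Let $A$ be the centralizer of $g$ in $P$, and write $\Gamma=P*_AK*_AP$ with $K=A*_{\langle g\rangle}A$. In the Bass--Serre tree of this splitting, a non-trivial element fixes at most one edge at each $P$-vertex. So every non-trivial VP subgroup determines exactly one of the following objects:
\begin{itemize}
\item a $K$-vertex which it fixes;
\item a maximal abelian subgroup of a $P$-vertex group, other than an edge group, which contains it;
\item a line along which it translates, and whose stabilizer is infinite cyclic.
\end{itemize}
Nested subgroups determine the same object. Suppose an admissible complex of dimension at most one carries $\alpha$. As in Lemma \ref{carrier}, so does the subcomplex of cells with non-trivial stabilizer. This subcomplex maps equivariantly to the discrete set of the above objects. So $\alpha$ is a sum of classes coming from $K$, from abelian subgroups of the copies of $P$, and from cyclic groups. The Mayer--Vietoris map $H_2(\Gamma)\to H_1(\langle g\rangle)$ kills all of these; for $K$ this is because $g\ne0$ in $H_1(A)$. But it sends $\alpha$ to $\pm[g]\ne0$. This proves the claim.

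Let $N$ be a hyperbolic $(n-2)$-manifold. The class $\alpha\times\alpha_N$ has zero norm, and $d(\alpha\times\alpha_N)=n$ by Proposition \ref{product}. By Thom's theorem and surgery, a non-zero multiple of it equals $\alpha_M$ for some $n$-manifold with $\pi_1M=\Gamma\times\pi_1N$.
\end{proof}

\section{Comparing with the holomorphic Kodaira dimension}

Lemma \ref{carrier} also applies to manifolds with no geometric structure.

\begin{prop}\label{npc}
If $M^n$ has non-positive sectional curvature and its Ricci tensor has rank $r$ at some point, then $2\kappa(M)\ge r$.
\end{prop}

\begin{proof}
Take $m=n-r$. The group $\pi_1M$ has no parabolics, so we may put $C(Q)=\bigcup\Min(K)$, over the free abelian subgroups $K$ of finite index in $Q$. This directed union is convex and satisfies conditions (1) and (2) of Lemma \ref{carrier}.

Let $Q$ be big, and let $y$ be an interior point of $\Min(K)\cong Y'\times\mathbb R^{h(Q)}$. If $0\ne w\in T_y\widetilde M$ is tangent to the Euclidean factor, every plane containing $w$ is tangent to a flat strip. So ${\rm Ric}(w,w)=0$. As ${\rm Ric}\le0$, its rank at $y$ is at most $n-h(Q)<r$. Thus each closed set $\Min(K)$ is nowhere dense in the non-empty open set where the rank is at least $r$. Baire's theorem gives condition (3).
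\end{proof}

No homotopy invariant can equal $\kappa^h$ on all K\"ahler manifolds, because the Barlow surface is homeomorphic to a rational surface. Under a curvature assumption the two invariants do agree.

\begin{theorem}
If $M$ is a compact K\"ahler manifold of non-positive sectional curvature, then $\kappa(M)=\kappa^h(M)$. In particular, $\kappa^h$ is monotone under continuous maps of non-zero degree between such manifolds.
\end{theorem}

\begin{proof}
The bisectional curvature of $M$ is non-positive. By Liu's theorem \cite{Liu}, $k=\kappa^h(M)$ is the maximal complex rank of the Ricci tensor, and a finite cover $M'$ is a torus bundle over a compact manifold $B$ of complex dimension $k$. Proposition \ref{npc} gives $\kappa(M)\ge k$. On the other hand, $\pi_1M'$ acts on $\widetilde B$ with finitely generated abelian stabilizers, and $\widetilde{M'}\to\widetilde B$ is equivariant. So $\kappa(M)=\kappa(M')\le k$.
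\end{proof}

\end{document}
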